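# Van der Waerden's Theorem for Sumsets: The Collapse at Three Colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the first $N$ integers are coloured with a bounded number of colours, then the sumset $A+A$ of some colour class $A$ contains a long arithmetic progression. Must its length be a power of $N$? For a single dense set, Ruzsa's niveau sets show that the length can be as small as $\exp((\log N)^{2/3+o(1)})$. These sets leave part of the integers uncovered, so they do not decide the question for colourings. We show that the answer is negative for every number of colours from three on. We construct a three-colouring in which no monochromatic sumset contains a progression of length $\exp((\log N)^{2/3+o(1)})$, and we show that two colours always force linear length. The colouring comes from a partition of the $d$-dimensional torus into three sets, each of whose sumsets misses an $\ell_1$ ball of radius $d^{1/2-\varepsilon}$.

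**Keywords.** Sumsets, arithmetic progressions, niveau sets, Bohr sets, sinkless orientations, $\Lambda(p)$ sets.

## I. Introduction

Let $[N]=\{1,\dots,N\}$ be split into $r$ colour classes, and for each class $A$ form the sumset
$$A+A=\{a+a':\ a,a'\in A\}.$$
Denote by $L_r(N)$ the largest $L$ such that, for every colouring, one of the $r$ sumsets contains an arithmetic progression of $L$ distinct terms. We study the growth of $L_r(N)$ for fixed $r$.

One class has density at least $1/r$, so lower bounds follow from the theory of dense sets. Bourgain [1] found progressions of length $\exp(c(\log N)^{1/3})$ in the sumset of any dense set, and Green [2] raised the exponent to $1/2$. Other proofs and refinements are due to Sanders [3] and to Croot, Łaba and Sisask [4]. Thus, for large $N$,
$$L_r(N)\ge \exp\big(c_r\sqrt{\log N}\big).\tag{1}$$

In the other direction, Ruzsa [5] constructed, for each $\varepsilon>0$ and each large prime $p$, a subset of $\mathbb Z_p$ of density above $1/2-\varepsilon$ whose sumset has no progression of length
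$$\exp\big((\log p)^{2/3+\varepsilon}\big).\tag{2}$$
His *niveau sets* are level sets of a sum of many characters. Two opposite level sets cover almost the whole group, but a colouring must also cover the band between them.

The colouring problem goes back, as far as we know, to Green [2]. We recall from there an upper bound of the form $N^{O(1/\sqrt{\log r})}$, and we know of no earlier upper bound for fixed $r$ that is smaller than a power of $N$. This leaves the question whether
$$L_r(N)\ge N^{c(r)}\quad\text{for some } c(r)>0 \text{ and all large } N.\tag{3}$$

The finite-field form of the question is Problem 53 in Green's list [6]. It asks whether, in a partition of $\mathbb F_2^n$ into $r$ classes, some sumset must contain a coset of codimension $O_r(1)$. Jaber and Kumar [7] recently proved this for some special partitions into three classes. In $\mathbb Z_p$, the counterpart of such a coset is a translate of a Bohr set whose rank and radius depend only on $r$. Such a set contains a progression of polynomial length.

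We prove that (3) holds for $r=2$ and fails for every $r\ge3$. In fact, Ruzsa's bound (2) can be attained by all the classes of a three-colouring simultaneously. The Bohr set form of Green's question in $\mathbb Z_p$ therefore has a negative answer too, with the smallest possible number of colours.

The proof uses several known ideas. As in Ruzsa's construction, we pull a set back from a torus and use the fact that every long progression passes near a prescribed point. We view a three-colouring as a *sinkless orientation* of a cubic graph, a notion from distributed computing [8], where directing edges toward short cycles is a known way to obtain one [9]. We also use infimal convolution, in the manner of Ekeland's variational principle [10], and Bourgain's theorem on $\Lambda(p)$ sets [11]. The new step is an orientation that is stable under perturbations almost as large as those tolerated by a single niveau set.

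Section II treats two colours. Section III gives the three-colour bound, and Section IV discusses vector spaces over finite fields. The two ingredients of the main theorem are proved in the appendices.

## II. The Linear Bound for Two Colours

In $\mathbb Z_p$ with $p$ odd, the larger of two classes has more than $p/2$ elements, so its sumset is the whole group. For an interval we have the following analogue.

**Theorem 1.** $L_2(N)\ge\lfloor N/14\rfloor$.

*Proof.* Let $A,A'$ be the classes and assume $L=\lfloor N/14\rfloor\ge1$. Suppose that neither sumset contains an $L$-term progression. Among any $2L$ consecutive integers, each sumset then misses both an even number and an odd number.

Choose an even $n\in(N-L,N+L]$ outside $A'+A'$. Next choose an even $a$ and an odd $b$, with $1\le a,b\le 2L$, such that $n-a$ and $n+b$ lie outside $A+A$. Put
$$x_0=(n-a)/2,\qquad I=\{x_0-b+1,\dots,x_0+a\}.$$
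For $x\in I$, the numbers $x$, $n-a-x$ and $n+b-x$ are within $6.5L$ of $N/2$, so they belong to $[N]$.

Define $T:I\to I$ by $T(x)=x+a$ for $x\le x_0$ and $T(x)=x-b$ for $x>x_0$. This map sends $A\cap I$ into itself. Indeed, let $x\in A\cap I$. If $x\le x_0$, then $n-a-x\in A'$, and $n\notin A'+A'$ forces $x+a\in A$. If $x>x_0$, then $n+b-x\in A'$, which forces $x-b\in A$.

The point $n/2=x_0+a/2$ belongs to $A\cap I$, and $T$ acts as addition of $a$ modulo $a+b$. After $j=(a+b-1)/2$ steps from this point, the offset from $x_0$ is congruent to
$$a/2+ja=(a/2)(a+b)\equiv0\pmod{a+b}.$$
Hence $x_0\in A$, and $n-a=2x_0\in A+A$. This is a contradiction. ∎

## III. A Subpolynomial Bound for Three Colours

Our main result is the following.

**Theorem 2.** Let $\varepsilon>0$. For every sufficiently large prime $p$ there is a partition $\mathbb Z_p=A_0\cup A_1\cup A_2$ such that no sumset $A_k+A_k$ contains an arithmetic progression of length at least $\exp((\log p)^{2/3+\varepsilon})$. Consequently, for all $r\ge3$ and all sufficiently large $N$,
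$$L_r(N)\le\exp\big((\log N)^{2/3+\varepsilon}\big).\tag{4}$$

We deduce it from a geometric statement. Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(u)=e^{2\pi iu}$. Write $\|u\|$ for the distance from $u$ to the nearest integer, and put $\|x\|_1=\sum_j\|x_j\|$ for $x\in\mathbb T^d$.

**Theorem 3.** Fix an integer $s\ge6$. There is $c_s>0$ such that the following holds for every sufficiently large integer $g$, with $d=g^{2s(s-1)}$. There are points $t_0,t_1,t_2\in\mathbb T^d$ and a partition $\mathbb T^d=X_0\cup X_1\cup X_2$ such that
$$\|x+x'-t_k\|_1\ \ge\ c_s\,d^{\frac12-\frac2{s-1}}\qquad\text{for all }x,x'\in X_k,\ \ k=0,1,2.\tag{5}$$

Theorem 3 is proved in Appendix II.

*Proof of Theorem 2.* ***The cyclic group.*** Choose $s\ge6$ such that
$$\beta:=\frac{2s-2}{3s-7}<\frac23+\varepsilon,$$
and note that $\beta<1$. Set
$$g=\big\lceil(\log p)^{1/(3s^2-7s)}\big\rceil,\qquad d=g^{2s(s-1)},\qquad \kappa=\big\lfloor c_s\,g^{s(s-5)}\big\rfloor,\qquad Q=(2d^3+1)^d.$$
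Here $\kappa$ is the integer part of the right side of (5). For large $p$ we have $\kappa d\ge\frac12c_s\log p$ and $d=O((\log p)^\beta)$. Since $\log Q=d\log(2d^3+1)$ and $d\to\infty$, it follows that
$$2Q^2\le p\le Q^\kappa,\qquad 2Q^3\le\exp\big((\log p)^{2/3+\varepsilon}\big).$$

By Lemma 1 of Appendix I, there is a homomorphism $n\mapsto n\theta$ from $\mathbb Z_p$ to $\mathbb T^d$ with the following property. For each $t\in\mathbb T^d$, every progression of length $2Q^3$ contains a term $n$ with $\|n\theta-t\|_1<\kappa$. Define
$$A_k=\{n\in\mathbb Z_p:\ n\theta\in X_k\}.$$
By (5), every $n\in A_k+A_k$ satisfies $\|n\theta-t_k\|_1\ge\kappa$. So $A_k+A_k$ contains no progression of length $2Q^3$.

***The interval.*** Take a prime $p$ with $2N<p\le4N$, apply the first part with $\varepsilon/2$, and restrict the colouring to $[N]$. A progression in $[2,2N]$ reduces modulo $p$ to a progression of the same length. This gives (4) for $r=3$, and $L_r(N)$ is nonincreasing in $r$. ∎

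For a nonempty $\Gamma\subseteq\mathbb Z_p$, the Bohr set of rank $|\Gamma|$ and radius $\delta\le1/2$ is $\{n:\|\gamma n/p\|\le\delta\text{ for all }\gamma\in\Gamma\}$.

**Corollary 1.** For large $p$, no sumset of the partition in Theorem 2 contains a translate of a Bohr set of rank at most $(\log p)^{1/3-2\varepsilon}$ and radius at least $\exp(-(\log p)^{2/3})$.

*Proof.* The pigeonhole principle gives $q\ne0$ with $\|\gamma q/p\|\le4p^{-1/|\Gamma|}$ for all $\gamma\in\Gamma$. The Bohr set then contains a progression with difference $q$ and length at least $\delta p^{1/|\Gamma|}/4$. This exceeds the bound of Theorem 2. ∎

We now explain informally why the third colour helps. Join each $x\in\mathbb T^d$ to its three reflections $t_k-x$. For generic $x$ and $t_k$, the component of $x$ is a hexagonal lattice. Giving $x$ the colour $k$ amounts to directing its $k$-th edge away from it. The condition $t_k\notin X_k+X_k$ says that no edge is directed both ways. So we need an orientation with no sink, and (5) asks that it be stable under large perturbations of $x$.

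With two reflections the components are paths, and a change of direction along a path creates a source or a sink. With three reflections there are short cycles. We can orient some hexagons cyclically and direct the rest of the graph toward them.

A sum of $d$ cosines, as in a niveau set, determines which hexagons are used. For a typical $x$, such a hexagon is close by. For an exceptional $x$ it may be far away, and the orientation must then be controlled over a long distance. We achieve this by splitting the sum into blocks. If there are $n$ blocks, the sum of their moduli has natural size $\sqrt{nd}$, while its Lipschitz constant stays bounded. Moving a distance of roughly $\sqrt n$ in the planar lattice is enough to bring the blocks into the required alignment. The two factors $\sqrt n$ cancel, which leaves a tolerance of about $\sqrt d$ at every scale.

## IV. The Finite-Field Case

Theorem 3 also applies to vector spaces of large characteristic.

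**Corollary 2.** Let $\varepsilon>0$. For every sufficiently large prime $p$ and every $n\ge p$, there is a partition of $\mathbb F_p^n$ into three classes none of whose sumsets contains a coset of codimension at most $p^{1/2-\varepsilon}$.

*Proof.* Fix $s\ge6$ with $2/(s-1)<\varepsilon$, and take the largest $g$ for which $d=g^{2s(s-1)}\le p$. For large $p$ we have $d\ge p/2$. Colour $x$ by the class of $(x_1/p,\dots,x_d/p)$ in Theorem 3.

Some vector of $\mathbb F_p^n$ has its image within distance $d/(2p)\le1/2$ of $t_k$. A coset of codimension $m$ contains a vector that differs from this one in at most $m$ coordinates, by the redundancy bound for the covering radius [12]. The image of that vector is within $(m+1)/2$ of $t_k$. For $m\le p^{1/2-\varepsilon}$ and large $p$, this is less than the right side of (5). ∎

So no bound on the codimension can be uniform in the characteristic, even for three colours. The argument does not decide Green's problem over $\mathbb F_2$. There the three reflections generate a group of order at most eight, and the long moves used in our construction are not available.

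## V. Summary

A polynomial bound in van der Waerden's theorem for sumsets holds only for one or two colours. Two colours force a progression of linear length. For every fixed $r\ge3$ and large $N$,
$$\exp\big(c_r(\log N)^{1/2}\big)\ \le\ L_r(N)\ \le\ \exp\big((\log N)^{2/3+o(1)}\big).$$
The remaining gap between the exponents $1/2$ and $2/3$ is the same as the gap between the bounds of Green and Ruzsa for a single dense set.

## Appendix I. Long Progressions Are Dense in the Torus

The following lemma is a version of the hitting argument behind Ruzsa's construction [5]; see [13] for its finite-field form. We give a complete proof.

**Lemma 1.** Let $d\ge2$ and $\kappa\ge1$ be integers, let $Q=(2d^3+1)^d$, and let $p$ be a prime with $2Q^2\le p\le Q^\kappa$. There is $\theta\in(p^{-1}\mathbb Z/\mathbb Z)^d$ with the following property. For every $t\in\mathbb T^d$ and all $a,q\in\mathbb Z_p$ with $q\ne0$, some integer $n$ with $|n|<Q^3$ satisfies
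$$\|(a+nq)\theta-t\|_1<\kappa .$$

*Proof.* ***Choice of $\theta$.*** Put $H=d^3$. For $w\in\mathbb T^d$ let
$$\Xi(w)=\Big\{\xi\in\mathbb Z^d\cap[-H,H]^d:\ \|\xi\cdot w\|\le\frac1{4Q^2}\Big\}.$$
Let $w$ be uniform on $(p^{-1}\mathbb Z/\mathbb Z)^d$, and consider $\kappa$ integer vectors in $[-H,H]^d$ that are linearly independent over $\mathbb R$. They have a nonzero $\kappa\times\kappa$ minor of absolute value at most $(dH)^d\le Q^2<p$, so they are also independent modulo $p$. Their inner products with $w$ are therefore independent and uniform on $p^{-1}\mathbb Z/\mathbb Z$.

Each of these vectors belongs to $\Xi(w)$ with probability at most $1/(2Q^2)+1/p\le Q^{-2}$. There are at most $Q^\kappa$ choices of the vectors, so $\Xi(w)$ has rank at least $\kappa$ with probability at most $Q^{-\kappa}$.

If $\theta$ is uniform, then so is $q\theta$ for each $q\ne0$. Since $(p-1)Q^{-\kappa}<1$, we can fix $\theta$ such that $\Xi(q\theta)$ has rank less than $\kappa$ for every $q\ne0$.

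***A sparse correction of the target.*** Given $a,q,t$, put $w=q\theta$ and let $y\in\mathbb R^d$ represent $t-a\theta$. The real linear system
$$\xi\cdot u=\xi\cdot y\qquad(\xi\in\Xi(w))$$
is consistent and has rank at most $\kappa-1$. It therefore has a solution $u$ with at most $\kappa-1$ nonzero coordinates. The point $y'=y-u$ satisfies
$$\|y-y'\|_1\le\frac{\kappa-1}2,\qquad \xi\cdot y'=0\quad\text{for all }\xi\in\Xi(w).\tag{6}$$

***Approaching the corrected target.*** Let
$$\psi(z)=\prod_{j=1}^d\frac{\cos^{2H}(\pi z_j)}{4^{-H}\binom{2H}{H}}.$$
The Fourier coefficients of $\psi$ are nonnegative and are supported in $[-H,H]^d$. Also $\hat\psi(0)=1$ and $\sum_\xi\hat\psi(\xi)=\psi(0)\le Q$.

Suppose that $\|z\|_1\ge1$. Then $\sum_j\|z_j\|^2\ge1/d$. Since $\cos v\le e^{-v^2/2}$ for $|v|\le\pi/2$, and $Q\le e^{3d^2}$, we obtain
$$\psi(z)\le Q\,e^{-\pi^2d^2}<\tfrac12.\tag{7}$$

Put $F(v)=\big|Q^{-3}\sum_{0\le n<Q^3}e(nv)\big|^2$, so that $0\le F(v)\le(2Q^3\|v\|)^{-2}$. Averaging over $0\le n_1,n_2<Q^3$ gives
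$$\mathbb E\,\psi\big((n_1-n_2)w-y'\big)=\sum_\xi\hat\psi(\xi)\,e(-\xi\cdot y')\,F(\xi\cdot w)\ \ge\ 1-\frac4Q\ \ge\ \frac12 .$$
Here the terms with $\xi\in\Xi(w)$ are nonnegative by (6), the term $\xi=0$ equals $1$, and every remaining term has $F(\xi\cdot w)\le4/Q^2$.

By (7), some $n$ with $|n|<Q^3$ has $\|nw-y'\|_1<1$. Together with (6), this gives $\|nw-y\|_1<(\kappa+1)/2\le\kappa$. ∎

## Appendix II. Proof of Theorem 3

Lemma 2 obtains the partition from a suitable potential function, and Lemma 3 builds such a potential from a chain of test functions. Lemmas 4 and 5 provide the chain. Both rely on an extrapolation formula, which is proved afterwards as Lemma 6.

Throughout, $\operatorname{Lip}$ denotes the Lipschitz constant with respect to $\|\cdot\|_1$, and a function $f$ is *even* if $f(-y)=f(y)$. The points $t_0,t_1,t_2$ satisfy
$$t_0+t_1+t_2=0,$$
and their indices are read modulo $3$. The *neighbours* of $y$ are the points $y+t_i-t_j$ with $i\ne j$. For $\Phi:\mathbb T^d\to\mathbb R$, define the *peak height*
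$$\Pi(y)=\max_{\sigma=\pm1}\ \min_{y'\text{ a neighbour of }y}\ \sigma\big(\Phi(y)-\Phi(y')\big).\tag{8}$$
If $\Phi$ is even, then so is $\Pi$. Also $\operatorname{Lip}\Pi\le2\operatorname{Lip}\Phi$.

**Lemma 2.** Let $E,\Phi:\mathbb T^d\to\mathbb R$ be even and $K$-Lipschitz. Suppose that every $y$ with $\Pi(y)<1$ has a neighbour $y'$ with $E(y')\le E(y)-3$. Then there is a partition $\mathbb T^d=X_0\cup X_1\cup X_2$ such that
$$\|x+x'-t_k\|_1\ge\frac1{3K}\qquad\text{for all }x,x'\in X_k .$$

*Proof.* Let $\rho_k(x)=t_k-x$. If $\{i,j,k\}=\{0,1,2\}$, then
$$\rho_k(x)+t_j=-(x+t_i).\tag{9}$$
Regard a word $w$ in the letters $\rho_0,\rho_1,\rho_2$ as the composition of its letters, and let $|w|$ be its length. Define
$$D(x)=\min_{w,\,i}\big\{|w|+E(w(x)+t_i)\big\},\tag{10}$$
where the empty word is allowed. The minimum is attained because $E$ is bounded. Each word is an isometry, so $D$ is $K$-Lipschitz.

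Let $\phi_k(x)$ be the number $\Phi(x+t_{k+1})-\Phi(x+t_{k+2})$ truncated to the interval $[-1,1]$, and set
$$h_k(x)=D(x)-D(\rho_kx)+\tfrac12\phi_k(x).$$
Then $\operatorname{Lip}h_k\le3K$. By (9) and the evenness of $\Phi$, we also have $h_k(\rho_kx)=-h_k(x)$.

We claim that every $x$ has $h_k(x)\ge1/2$ for some $k$. Let $(w,i)$ attain the minimum in (10).

If $w$ is nonempty, write $w=w'\circ\rho_k$. Then $D(\rho_kx)\le D(x)-1$, and so $h_k(x)\ge1/2$.

If $w$ is empty, put $y=x+t_i$, so that $D(x)=E(y)$. A neighbour $y'=y+t_a-t_b$ can be written as $\rho_i\rho_b(x)+t_a$, so $E(y)\le2+E(y')$. The hypothesis now forces $\Pi(y)\ge1$. Choose $k=i-1$ if the maximum in (8) is attained at $\sigma=1$, and $k=i+1$ otherwise. The points $x+t_j$ with $j\ne i$ are neighbours of $y$, so in both cases $\phi_k(x)=1$. Since $k\ne i$, equation (9) gives $D(\rho_kx)\le E(-y)=D(x)$. Again $h_k(x)\ge1/2$, and the claim follows.

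Put $x$ in $X_k$ for the least $k\in\{0,1,2\}$ with $h_k(x)\ge1/2$. For $x,x'\in X_k$,
$$1\le h_k(x)+h_k(x')=h_k(x)-h_k(t_k-x')\le3K\,\|x+x'-t_k\|_1 .\qquad ∎$$

Set $\alpha_1=t_1-t_0$ and $\alpha_2=t_2-t_0$. For $m\in\mathbb Z^2$ write
$$m\alpha=m_1\alpha_1+m_2\alpha_2,\qquad|m|=|m_1|+|m_2|.$$
The neighbours of $y$ are then the points $y+m\alpha$ with $m\in\{\pm(1,0),\pm(0,1),\pm(1,-1)\}$.

**Lemma 3.** Let $f_{-1},f_0,\dots,f_s$ be even real Lipschitz functions on $\mathbb T^d$, with $f_s>1$ everywhere. Let $M_0,\dots,M_s\ge1$, and suppose that for $0\le l\le s$ and all $y$,
$$f_l(y)>1\quad\Longrightarrow\quad f_{l-1}(y+m\alpha)\ge2\ \text{ for some }|m|\le M_l.\tag{11}$$
Then there is an even function $E$ with
$$\operatorname{Lip}E\le9\sum_{l=0}^sM_l\operatorname{Lip}f_{l-1}\tag{12}$$
such that every $y$ with $f_{-1}(y)\le1$ has a neighbour $y'$ with $E(y')\le E(y)-3$.

*Proof.* Let $\chi(u)=\min\{1,\max\{0,2-u\}\}$. Put $E_s=0$, and for $l=s,s-1,\dots,0$ define
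$$E_{l-1}(y)=\min_{m\in\mathbb Z^2}\Big\{|m|+E_l(y+m\alpha)+3M_l\,\chi\big(f_{l-1}(y+m\alpha)\big)\Big\}.\tag{13}$$
By induction, these functions are bounded and even, and the minima are attained. The definition also gives
$$\operatorname{Lip}E_{l-1}\le\operatorname{Lip}E_l+3M_l\operatorname{Lip}f_{l-1},\tag{14}$$
and the triangle inequality gives, for $-1\le l\le s$,
$$|E_l(y+m\alpha)-E_l(y)|\le|m|.\tag{15}$$

We prove by downward induction on $l$ that for every $y$ there is $m$ with
$$f_l(y+m\alpha)>1,\qquad E_l(y+m\alpha)\le E_l(y)-|m|.\tag{16}$$
For $l=s$, take $m=0$. Now assume (16) at level $l$. Let $m$ attain the minimum in (13), and put $y_1=y+m\alpha$. Using the zero shift in the definition of $E_{l-1}(y_1)$ shows that
$$E_{l-1}(y_1)\le E_{l-1}(y)-|m|.$$
It remains to show that $f_{l-1}(y_1)>1$.

Suppose not. Then $E_{l-1}(y)=|m|+E_l(y_1)+3M_l$. Apply (16) at $y_1$ to obtain a point $y_2=y_1+m'\alpha$. Then apply (11) at $y_2$ to obtain $y_3=y_2+m''\alpha$, with $|m''|\le M_l$ and $\chi(f_{l-1}(y_3))=0$. By (15) and (16),
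$$E_l(y_3)\le E_l(y_1)-|m'|+M_l .$$
The shift $m+m'+m''$ in (13) now gives $E_{l-1}(y)\le|m|+E_l(y_1)+2M_l$. This contradiction completes the induction.

If $f_{-1}(y)\le1$, then the shift $m$ in (16) at level $-1$ is nonzero. Choose $v\in\mathbb Z^2$ with $|v|=1$ and $|m-v|=|m|-1$. By (15) and (16),
$$E_{-1}(y+v\alpha)\le E_{-1}(y+m\alpha)+|m|-1\le E_{-1}(y)-1.$$
Take $E=3E_{-1}$. The bound (12) follows from (14). ∎

We next choose the points $t_k$ and the functions $f_l$. From here on $s$ is fixed, $g$ is sufficiently large in terms of $s$, and implied constants depend only on $s$. Put
$$P=g^s,\qquad R=g^{s+1},\qquad B=g^{2s-2},\qquad J=2s^2 .$$
Then $d=B^s$, and $dg^{-J}\to0$ as $g\to\infty$.

We use the following theorem of Bourgain [11, Theorem 1]. *Let $2<\nu<\infty$, and let $\varphi_1,\dots,\varphi_n$ be mutually orthogonal functions on a probability space, each bounded by $1$ in modulus. There is a set $S$ of at least $n^{2/\nu}$ indices such that, for all coefficients $a_i$,*
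$$\Big\|\sum_{i\in S}a_i\varphi_i\Big\|_{L^\nu}\le C(\nu)\Big(\sum_{i\in S}|a_i|^2\Big)^{1/2}.$$

Apply this theorem to the $P^2$ characters of $\mathbb Z_P^2$ with $\nu=2s/(s-1)$, so that $(P^2)^{2/\nu}=B$. On the span of the selected characters, Hölder's inequality bounds the $L^2$ norm by a constant multiple of the $L^1$ norm. Together with Cauchy–Schwarz, this gives a set $\Lambda\subseteq\{0,\dots,P-1\}^2$ of size $B$ and a constant $c_0=c_0(s)\in(0,1]$ such that
$$\frac1{P^2}\sum_{u\in\{0,\dots,P-1\}^2}\Big|\sum_{\lambda\in\Lambda}a_\lambda\,e(\lambda\cdot u/P)\Big|\ \ge\ \frac{c_0}{\sqrt B}\sum_{\lambda\in\Lambda}|a_\lambda|\tag{17}$$
for all complex $a_\lambda$.

Index the $d$ coordinates of the torus by the words $j=(\lambda_1,\dots,\lambda_s)\in\Lambda^s$. Give the coordinate $j$ the frequency
$$\xi_j=\Big(\frac13,\frac23\Big)+\eta_j,\qquad\text{where}\quad\eta_j=\sum_{i=1}^s\frac{\lambda_i}{PR^i}\in[0,2/R]^2 .$$
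Define $\alpha_1,\alpha_2\in\mathbb T^d$ by $(m\alpha)_j=\xi_j\cdot m \bmod 1$. Choose $t_0$ with $3t_0+\alpha_1+\alpha_2=0$, and put $t_1=t_0+\alpha_1$ and $t_2=t_0+\alpha_2$.

For $0\le l\le s$ and $c\in\Lambda^l$, write $j\succeq c$ if the word $j$ begins with $c$. Define
$$Z_c(y)=\sum_{j\succeq c}e(y_j),\qquad S_l(y)=\sum_{c\in\Lambda^l}|Z_c(y)| .$$
Each $S_l$ is even and $2\pi$-Lipschitz. We have $S_s=d$ and $S_0=|Z|$, where $Z(y)=\sum_je(y_j)$. Finally, let $C_0=4^{J+1}/c_0$ and set
$$\tau_l=\tfrac12\,C_0^{\,l-s}B^{(s+l)/2},\qquad f_l=\frac{S_l}{\tau_l}\quad(0\le l\le s),\qquad\Phi=\frac4{\tau_0}\operatorname{Re}Z,\qquad f_{-1}=\Pi .\tag{18}$$
Note that $f_s=2$, that $\tau_l=C_0\sqrt B\,\tau_{l-1}$, and that $\tau_0$ is a constant multiple of $\sqrt d$. In particular, $\tau_0\to\infty$.

**Lemma 4.** For $1\le l\le s$, condition (11) holds with $M_l=2JPR^l$.

*Proof.* Fix $y$, and let $S^*$ be the maximum of $S_{l-1}(y+R^lv\alpha)$ over $v\in\{0,\dots,JP-1\}^2$. For $j=(\lambda_1,\dots,\lambda_s)$ put
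$$\zeta_j=\sum_{i>l}R^{\,l-i}\lambda_i .$$
Both entries of $\zeta_j$ lie between $0$ and $(P-1)/(R-1)\le1/g$. The phase $\xi_j\cdot R^lv$ equals $(\lambda_l+\zeta_j)\cdot v/P$ plus a term that depends only on $v$ and on $\lambda_1,\dots,\lambda_{l-1}$. Hence, for $c\in\Lambda^{l-1}$,
$$|Z_c(y+R^lv\alpha)|=|G_c(v)|,\qquad\text{where}\quad G_c(v)=\sum_{j\succeq c}e(y_j)\,e\big((\lambda_l+\zeta_j)\cdot v/P\big).$$

For $u\in\{0,\dots,P-1\}^2$ and $n\in\{0,\dots,J-1\}^2$, put
$$W_n(u)=b_{n_1}(-u_1/P)\,b_{n_2}(-u_2/P),$$
with the coefficients $b_n$ of Lemma 6 below. Applying that lemma in each of the two coordinates gives
$$\sum_n|W_n(u)|\le4^J,\qquad\sum_nW_n(u)\,e(\zeta_j\cdot n)=e(-\zeta_j\cdot u/P)+O(g^{-J}).$$
Replacing $v=u$ by $v=u+Pn$ multiplies the $j$-th term of $G_c(v)$ by $e(\zeta_j\cdot n)$. The sum $G_c$ has $B^{s-l+1}$ terms, so
$$\sum_nW_n(u)\,G_c(u+Pn)=\sum_{\lambda\in\Lambda}Z_{c\lambda}(y)\,e(\lambda\cdot u/P)+O\big(B^{s-l+1}g^{-J}\big).$$
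Taking moduli and summing over $c\in\Lambda^{l-1}$, we obtain for every $u$
$$\sum_c\Big|\sum_{\lambda\in\Lambda}Z_{c\lambda}(y)\,e(\lambda\cdot u/P)\Big|\ \le\ 4^JS^*+O(dg^{-J})\ \le\ 4^JS^*+1 .$$
Average over $u$ and apply (17) for each $c$. This gives
$$\frac{c_0}{\sqrt B}\,S_l(y)\le4^JS^*+1 .$$
If $f_l(y)>1$, the left side exceeds $4^{J+1}\tau_{l-1}$. Since $\tau_{l-1}\ge1$, we conclude that $S^*\ge2\tau_{l-1}$. Every shift used in $S^*$ satisfies $|R^lv|\le M_l$. ∎

**Lemma 5.** For $l=0$, condition (11) holds with $M_0=O(\log d)$.

*Proof.* Suppose that $|Z(y)|>\tau_0$. With $\omega=e(1/3)$ we have
$$Z(y+m\alpha)=\omega^{m_1+2m_2}\,G(m),\qquad\text{where}\quad G(m)=\sum_je(y_j)\,e(\eta_j\cdot m).$$

***A place where $G$ is nearly constant.*** Let $T=2^{J+8}$. Start at $m=0$. Whenever there is $m'$ with $|m'-m|\le3JT$ and $|G(m')|>2|G(m)|$, move to $m'$. Since $|G(0)|>1$ and $|G|\le d$, the process stops after at most $\log_2d$ moves. Let $m$ be the final point, and put $a=|G(m)|$, so that $a>\tau_0$.

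For $v\in\mathbb Z^2$ with $|v|\le3$, apply Lemma 6 with $\gamma=-1/T$ and $\zeta=-T\eta_j\cdot v$. We have $|\zeta|\le6T/R$, so summing over $j$ gives
$$G(m+v)=\sum_{n=0}^{J-1}b_n(-1/T)\,G(m-nTv)+O(dR^{-J}).$$
By the stopping rule, every value of $G$ on the right has modulus at most $2a$. The first bound in (20) therefore gives, for large $g$,
$$|G(m+v)-G(m)|\le\frac{2^J}T\cdot2a+1=\frac a{128}+1\le\frac a{100}.\tag{19}$$

***A peak next to that place.*** The numbers $\pm1,\pm\omega,\pm\omega^2$ are the sixth roots of unity. We can therefore choose $\sigma=\pm1$ and $m^*\in m+\{(0,0),(1,0),(0,1)\}$ such that
$$z=\sigma\,\omega^{m_1^*+2m_2^*}\,G(m)$$
has argument in $[-\pi/6,\pi/6]$. Then $\operatorname{Re}z\ge\frac{\sqrt3}2a$ and $\operatorname{Re}(\omega^{\pm1}z)\le0$.

Put $y^*=y+m^*\alpha$. By (19), $\sigma Z(y^*)$ is within $a/100$ of $z$. Each neighbour $y'$ of $y^*$ corresponds to a shift within distance $3$ of $m$, and passing from $y^*$ to $y'$ changes the exponent of $\omega$ by $\pm1$ modulo $3$. So $\sigma Z(y')$ is within $a/100$ of $\omega z$ or of $\omega^{-1}z$. It follows that
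$$\sigma\big(\operatorname{Re}Z(y^*)-\operatorname{Re}Z(y')\big)\ge\Big(\frac{\sqrt3}2-\frac2{100}\Big)a\ge\frac{\tau_0}2 .$$
By (18), $\Pi(y^*)\ge2$. Finally, $|m^*|\le3JT\log_2d+1$. ∎

It remains to prove the extrapolation formula used in the last two lemmas.

**Lemma 6.** For $\gamma\in[-1,0]$, define real numbers $b_0(\gamma),\dots,b_{J-1}(\gamma)$ by the polynomial identity
$$\sum_{n=0}^{J-1}b_n(\gamma)\,z^n=\sum_{n=0}^{J-1}\binom\gamma n(z-1)^n .$$
Then
$$|b_0(\gamma)-1|+\sum_{n\ge1}|b_n(\gamma)|\le2^J|\gamma|,\qquad\sum_n|b_n(\gamma)|\le2^J,\tag{20}$$
and for real $\zeta$ with $|\zeta|\le1/(4\pi)$,
$$\Big|e(\gamma\zeta)-\sum_nb_n(\gamma)\,e(n\zeta)\Big|\le2\,(2\pi|\zeta|)^J .\tag{21}$$

*Proof.* For $n\ge1$,
$$\Big|\binom\gamma n\Big|=\frac{|\gamma|(|\gamma|+1)\cdots(|\gamma|+n-1)}{n!}\le|\gamma| .$$
The moduli of the coefficients of $(z-1)^n$ add up to $2^n$. The first sum in (20) is therefore at most $(2^J-2)|\gamma|$, and both bounds in (20) follow.

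For $z=e(\zeta)$ we have $|z-1|\le2\pi|\zeta|\le1/2$. The binomial series converges to the principal power $z^\gamma=e(\gamma\zeta)$. Its tail from the index $J$ on has modulus at most $2|z-1|^J$, which gives (21). ∎

**Proof of Theorem 3.** The functions in (18) are even, and $f_s=2$. Lemmas 4 and 5 verify condition (11), so Lemma 3 provides a function $E$. We estimate the terms of (12).

For $l=0$, both $\operatorname{Lip}\Phi$ and $\operatorname{Lip}f_{-1}$ are $O(d^{-1/2})$, so
$$M_0\operatorname{Lip}f_{-1}=O(d^{-1/2}\log d).$$
For $1\le l\le s$, we use $R/\sqrt B=g^2$ and $P\sqrt B\le g^{2s}$ to get
$$M_l\operatorname{Lip}f_{l-1}\le2JPR^l\cdot\frac{2\pi}{\tau_{l-1}}=O\Big(d^{-1/2}\,P\sqrt B\,\big(R/\sqrt B\big)^l\Big)=O\big(d^{-1/2}g^{4s}\big).$$
Since $g^{4s}=d^{2/(s-1)}$, the functions $E$ and $\Phi$ are $K$-Lipschitz with
$$K=O\big(d^{-\frac12+\frac2{s-1}}\big).$$
Because $f_{-1}=\Pi$, they satisfy the hypothesis of Lemma 2. That lemma gives a partition satisfying (5). ∎

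## References

[1] J. Bourgain, "On arithmetic progressions in sums of sets of integers," in *A Tribute to Paul Erdős*. Cambridge University Press, 1990, pp. 105–109.

[2] B. Green, "Arithmetic progressions in sumsets," *Geom. Funct. Anal.*, vol. 12, pp. 584–597, 2002.

[3] T. Sanders, "Additive structures in sumsets," *Math. Proc. Cambridge Philos. Soc.*, vol. 144, pp. 289–316, 2008.

[4] E. Croot, I. Łaba and O. Sisask, "Arithmetic progressions in sumsets and $L^p$-almost-periodicity," *Combin. Probab. Comput.*, vol. 22, pp. 351–365, 2013.

[5] I. Z. Ruzsa, "Arithmetic progressions in sumsets," *Acta Arith.*, vol. 60, pp. 191–202, 1991.

[6] B. Green, "100 open problems," manuscript.

[7] M. Jaber and V. M. Kumar, "Covering $\mathbb F_2^n$ with Hamming balls," arXiv:2606.07918, 2026.

[8] S. Brandt, O. Fischer, J. Hirvonen, B. Keller, T. Lempiäinen, J. Rybicki, J. Suomela and J. Uitto, "A lower bound for the distributed Lovász local lemma," in *Proc. ACM Symposium on Theory of Computing*, 2016.

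[9] M. Ghaffari and H.-H. Su, "Distributed degree splitting, edge coloring, and orientations," in *Proc. ACM–SIAM Symposium on Discrete Algorithms*, 2017.

[10] I. Ekeland, "On the variational principle," *J. Math. Anal. Appl.*, vol. 47, pp. 324–353, 1974.

[11] J. Bourgain, "Bounded orthogonal systems and the $\Lambda(p)$-set problem," *Acta Math.*, vol. 162, pp. 227–245, 1989.

[12] G. Cohen, I. Honkala, S. Litsyn and A. Lobstein, *Covering Codes*. North-Holland, 1997.

[13] B. Green, "Finite field models in additive combinatorics," in *Surveys in Combinatorics 2005*. Cambridge University Press, 2005, pp. 1–27.
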